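# Radicals in abelian extensions and the length of relations among radicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pajaziti, Perissinotto and Perucca describe the radicals over a field $K$ that lie in one particular cyclotomic extension, the Kneser field. We determine the radicals in every abelian extension of every field. Our formula shows that their description omits some radicals, already for $K=\mathbb Q(\sqrt{10})$, and it gives the exact discrepancy. We then prove a sharp Conway–Jones theorem for linear relations among arbitrary radicals over $\mathbb Q$, and extend it to number fields. As a consequence, all rational linear relations among given complex radicals can be computed in deterministic polynomial time.

## 1. Introduction

Let $K$ be a field, with algebraic closure $\overline K$ and maximal abelian extension $K^{\rm ab}$. A *radical* over $K$ is an $\alpha\in\overline K^\times$ such that $\alpha^N\in K$ for some $N\ge1$ not divisible by $\operatorname{char}K$. For $K\subseteq L\subseteq\overline K$, let $R(L)$ be the group of radicals over $K$ that lie in $L$. For a prime $\ell\ne\operatorname{char}K$, let $R_\ell(L)$ be the subgroup of those for which $N$ can be taken to be a power of $\ell$. These subgroups generate $R(L)$.

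If $\mu_{\ell^\infty}\subseteq K$, then $R_\ell(L)$ is described by Kummer theory. So when studying $R_\ell$ we assume that
$$q=\ell^w:=|\mu_{\ell^\infty}(K)|$$
is finite. Put $\operatorname{Kum}(L)=\{\alpha\in L^\times:\alpha^q\in K\}$. For $L/K$ Galois, Kummer theory identifies $\operatorname{Kum}(L)/K^\times$ with the group of continuous homomorphisms $\operatorname{Gal}(L/K)\to\mu_q$.

Let $\mathcal P$ consist of $4$ and the odd primes, omitting multiples of the characteristic. The letter $r$ always denotes an element of $\mathcal P$. The *Kneser field* is $\Omega=K(\zeta_r:r\in\mathcal P)$.

A *primitive relation of length $n\ge2$* is an identity $\alpha_1+\dots+\alpha_n=0$ among radicals in which no nonempty proper subsum vanishes. Coefficients in $K^\times$ can be absorbed into the radicals, so every $K$-linear relation is a sum of primitive ones.

### 1.1. Previously known results

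By Kneser's theorem [Kn], all ratios $\alpha_i/\alpha_j$ in a primitive relation lie in $\Omega$. Schinzel's theorem [S] restricts the shape of a radical in an abelian extension.

The main results of Chan, Pajaziti, Perissinotto and Perucca [CPPP, Theorems 1 and 2] are as follows. Write $|\mu_{\ell^\infty}(\Omega)|=\ell^t$, allowing $t=\infty$. If $q>1$ and $t<\infty$, let $u$ be the largest integer with $\zeta_{\ell^u}+\zeta_{\ell^u}^{-1}\in K$. Let $B$ be the group generated by $\mu_{\ell^\infty}(\Omega)$ and $\operatorname{Kum}(\Omega)$, together with $1+\zeta_{2^u}$ when $q=2$ and $t<\infty$. They assert that
$$R_\ell(\Omega)=B,\qquad \Omega\cap K(R_\ell(\overline K))=K(B).\tag{1}$$

Degrees of radical extensions were studied by Rybowicz [R] and, through Lenstra's entanglement groups, by Palenstijn [Pa]. Most recently, Perucca [Pe] gave a formula for $[K(\Gamma):K]/[\Gamma:K^\times]$ for every group of radicals $\Gamma\supseteq K^\times$ of finite index. It takes as input the intersection of $\Gamma$ with a cyclotomic extension of $K$. It does not determine the radicals in that extension, nor does it concern lengths of relations.

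Lengths are well understood for roots of unity. Sharpening Mann [M], Conway and Jones [CJ] proved the following. If a primitive relation of length $n$ consists of rational multiples of roots of unity, then its ratios lie in $\mathbb Q(\zeta_m)$ for a squarefree $m$ with $n\ge2+\sum_{p\mid m}(p-2)$. Dvornicich and Zannier [DZ] extended this to coefficients in a given number field.

### 1.2. New results

The first theorem replaces $\Omega$ by an arbitrary abelian extension and treats all $\ell$ uniformly.

**Theorem 1.** *Let $L/K$ be an abelian extension, finite or infinite. Put*
$$\nu(L)=\{\zeta\in\mu_{\ell^\infty}(L):\ \sigma\zeta\in\{\zeta,\zeta^{-1}\}\text{ for all }\sigma\in\operatorname{Gal}(L/K)\text{ with }\sigma^q=1\}.$$

*(a) The map $\alpha\mapsto\alpha^q$ induces an isomorphism*
$$R_\ell(L)/\operatorname{Kum}(L)\ \cong\ \nu(L)K^\times/K^\times\ \cong\ \nu(L)/\mu_q .$$
*Thus, if $|\nu(L)|=\ell^s$, then $R_\ell(L)$ is generated by $\operatorname{Kum}(L)$ and one element $\zeta_{\ell^{s+w}}\sqrt[q]{a}$ with $a\in K^\times$. If $\nu(L)$ is infinite, then $R_\ell(L)=\mu_{\ell^\infty}\operatorname{Kum}(L)$.*

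*(b) If $L$ contains $\zeta_\ell$, and also $\zeta_4$ when $\ell=2$, then $L\cap K(R_\ell(\overline K))=K(R_\ell(L))$.*

*(c) For every group of radicals $\Gamma\supseteq K^\times$ we have $R(L(\Gamma))=\Gamma\cdot R(L')$, where $L'$ is the abelian extension $L(\Gamma\cap K^{\rm ab})$.*

The main point is (a). Parts (b) and (c) follow from Kneser's theorem by standard arguments, and (c) extends the description to all radical extensions.

For $L=\Omega$, Theorem 1 confirms (1) when $q=1$ or $t=\infty$. In the other cases, (1) must be corrected as follows.

**Corollary 2.** *Suppose that $q>1$ and $t<\infty$, and write $|\nu(\Omega)|=\ell^s$. Then*
$$[R_\ell(\Omega):B]=[\Omega\cap K(R_\ell(\overline K)):K(B)]=\ell^{\delta},\qquad \delta=s-\max(t-w,u).$$
*We have $0\le\delta\le w$. For every prime power $q=\ell^w>1$, each value in this range occurs for some number field $K$.*

**Example.** Let $K=\mathbb Q(\sqrt{10})$ and $\ell=2$. Then $\Omega=\mathbb Q(\zeta_8,\zeta_3,\zeta_5,\zeta_7,\zeta_{11},\dots)$, so $t=3$ and $u=2$. Hence the fourth power of every element of $B$ lies in $K$. Take $\zeta_k=\exp(2\pi\mathrm i/k)$. Expanding shows that
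$$10+\sqrt{10}=(2+\sqrt2)\cdot\frac{5+\sqrt5}{8}\cdot(2\sqrt2+\sqrt5-3)^2 .$$
Therefore
$$\rho:=\zeta_{16}\sqrt{10+\sqrt{10}}=(1+\zeta_8)\,\sin(2\pi/5)\,(2\sqrt2+\sqrt5-3)$$
lies in $\mathbb Q(\zeta_{40})\subseteq\Omega$. It belongs to $R_2(\Omega)$, but $\rho^4=\zeta_4(10+\sqrt{10})^2\notin K$. So (1) fails.

The gap in [CPPP] is the step that factors a Kummer radical in a compositum of two abelian extensions into Kummer radicals from each. This can fail when the extensions are not linearly disjoint. The example does not affect the degree formula of [Pe].

We next replace the infinite extension $\Omega$ by the smallest possible finite ones, in terms of the length of the relation.

**Theorem 3.** *Let $\alpha_1+\dots+\alpha_n=0$ be a primitive relation among arbitrary radicals over $\mathbb Q$. Let $m$ be the least product of distinct elements of $\{4,3,5,7,11,\dots\}$ such that all $\alpha_i/\alpha_j$ lie in $\mathbb Q(\zeta_m)$. Then*
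$$n\ \ge\ 2+\frac12\sum_{r\mid m}\varphi(r).$$
*For every such product $m$, equality is attained by some primitive relation.*

This is a special case of the next theorem. Suppose that $\operatorname{char}K=0$ and that $K_0=K\cap\mathbb Q^{\rm ab}$ has finite degree $d$. This holds for number fields and, more generally, for finitely generated fields. Let $W$ be the number of roots of unity in $K$.

Call $r\in\mathcal P$ *good* if the prime dividing $r$ is unramified in $K_0$. Put $F=K(\zeta_r:r\text{ not good})$, a finite extension of $K$. The *level* of a primitive relation is the least product $m$ of distinct good elements such that all its ratios lie in $F(\zeta_m)$. For good $r$, let $\gamma(r)$ be the least size of a $K$-linearly dependent set of pairwise non-proportional radicals in $K(\zeta_r)$.

**Theorem 4.** *For such a field $K$, the following hold.*

*(a) In a primitive relation of length $n$, all $(\alpha_i/\alpha_j)^N$ lie in $K$, where $N=2d\prod_{p\le dW(n-1)+1}p$ and the product is over primes.*

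*(b) For each product $m$ of distinct good elements, the least length of a primitive relation of level $m$ is exactly*
$$2+\sum_{r\mid m}(\gamma(r)-2).$$

*(c) If $4$ is good, then $\gamma(4)=3$. For a good odd prime $p$, put $e=\gcd(W,p-1)$ and $f=(p-1)/e$. Then*
$$f+2\le\gamma(p)\le f+e,$$
*and $\gamma(p)=f+e$ whenever $e=2$ or $p>e^{e+2}$.*

Thus $\gamma$ is determined completely when $W=2$, for instance when $K$ has a real embedding. Taking $K=\mathbb Q$ gives Theorem 3. When $W>2$, we leave the exact value of $\gamma(p)$ open for finitely many $p$. The bound in (a), which also covers ramified primes, is not claimed to be sharp.

Polynomial-time zero tests are known for sums of real radicals, with an extension to certain complex base fields (Blömer [Bl]), and for sums of roots of unity (Cheng, Tarasov and Vyalyi [CTV]). Over $\mathbb Q$ we obtain a common generalization.

**Corollary 5.** *Let $\alpha_j=a_j^{1/N_j}\exp(2\pi\mathrm i\theta_j)$ for $1\le j\le n$, where $a_j\in\mathbb Q_{>0}$, $N_j\in\mathbb Z_{>0}$ and $\theta_j\in\mathbb Q$ are given in binary. A basis of the space of $\mathbb Q$-linear relations among the $\alpha_j$ can be computed in deterministic polynomial time.*

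## 2. Tools

We use four published results.

**(K)** (Kneser [Kn].) Let $\Delta\supseteq E^\times$ be a group of radicals over a field $E$. Suppose that $\zeta_p\in\Delta$ implies $\zeta_p\in E$ for odd primes $p$, and that $1\pm\zeta_4\in\Delta$ implies $\zeta_4\in E$. Then elements of $\Delta$ in distinct cosets of $E^\times$ are linearly independent over $E$.

**(S)** (Schinzel [S, Theorem 2].) Let $a\in K^\times$ and $\operatorname{char}K\nmid k$. If $K(\zeta_k,\sqrt[k]a)/K$ is abelian, then $a^h\in K^{\times k}$ for some $h\mid k$ with $\zeta_h\in K$. In particular, $\alpha^q\in\mu_{\ell^\infty}K^\times$ for every $\alpha\in R_\ell(K^{\rm ab})$.

A finite family of nonzero vectors *splits* if it can be partitioned into two nonempty subfamilies whose spans meet only in $0$.

**(LP)** (Lovitz–Petrov [LP, Theorem 4].) Over any field, let $(x_{i,0}\otimes\dots\otimes x_{i,k})_i$ be a finite family of at least two nonzero product tensors that does not split. Put $d_j=\dim\operatorname{span}(x_{i,j})_i$. Then the span of the family has dimension at least $1+\sum_j(d_j-1)$.

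**(W)** (Weil; see [LN, Theorem 5.41].) Let $\psi$ be a character of $\mathbb F_p^\times$ of order $e>1$, extended by $\psi(0)=0$. Let $P\in\mathbb F_p[X]$ be monic, not an $e$-th power, with $k$ distinct roots in $\overline{\mathbb F}_p$. Then $|\sum_x\psi(P(x))|\le(k-1)\sqrt p$.

Group the terms of a primitive relation by their cosets modulo $\Omega^\times$. By (K) over $\Omega$, each group sums to zero, so there is only one group. This is why all the ratios lie in $\Omega$.

**Lemma 6.** *Let $K\subseteq E_0\subseteq E\subseteq\overline K$ be fields. Let $\Gamma\supseteq K^\times$ be a group of radicals over $K$ such that $E^\times\Gamma$ satisfies the hypotheses of (K) over $E$. Then $E\cap E_0(\Gamma)=E_0(\Gamma\cap E)$.*

*Proof.* The field $E_0(\Gamma)$ is the $E_0$-span of $\Gamma$. Each of its elements is therefore a sum $\sum_jx_j\beta_j$, where $x_j\in E_0(\Gamma\cap E)$, $\beta_0=1$, and the $\beta_j\in\Gamma$ are distinct modulo $E^\times$. If this sum lies in $E$, it equals $x_0$ by (K). The other inclusion is clear. ∎

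The next lemma is the argument in Frenkel's proof of Chebotarev's theorem on roots of unity [F].

**Lemma 7.** *Let $v$ be a valuation extending the $p$-adic one on a field containing $\mathbb Q(\zeta_p)$. Let $P\ne0$ be a polynomial over this field, of degree less than $p$, that vanishes at $h$ distinct $p$-th roots of unity. Then the least valuation of a coefficient of $P$ is attained by at least $h+1$ coefficients.*

*Proof.* Scale $P$ so that the least valuation is $0$. All $p$-th roots of unity reduce to $1$, so the nonzero reduction $\sum_a\bar c_aX^a$ is divisible by $(X-1)^h$. Applying $(X\,d/dX)^k$ and setting $X=1$ gives $\sum_a\bar c_aa^k=0$ for $0\le k<h$. The exponents $a$ are distinct modulo $p$. By the Vandermonde determinant, more than $h$ of the $\bar c_a$ are nonzero. ∎

## 3. Proof of Theorem 1

**(a)** The set $\nu(L)$ contains $\mu_q$ and is closed under powers. Since the subgroups of $\mu_{\ell^\infty}$ are nested, it is a group. For $q=1$ the assertion is (S), so assume $q>1$. Put $A=\operatorname{Gal}(K^{\rm ab}/K)$ and $A_L=\operatorname{Gal}(K^{\rm ab}/L)$.

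We first show that, for $\sigma\in A$, $\xi\in\mu_{\ell^\infty}$ and $\zeta=\xi^q$,
$$\sigma^q\xi=\xi\iff\sigma\zeta\in\{\zeta,\zeta^{-1}\}.\tag{2}$$
Both sides hold if $\zeta=1$. Otherwise $\zeta$ has order $\ell^j>1$, and $\xi$ has order $\ell^{j+w}$. Let $\sigma$ act on $\mu_{\ell^\infty}$ by the exponent $k\in1+q\mathbb Z_\ell$. The left side of (2) says that $v_\ell(k^q-1)\ge j+w$.

- If $q=2$, then $v_2(k^2-1)=1+\max(v_2(k-1),v_2(k+1))$, which gives (2).
- If $q>2$, then $v_\ell(k^q-1)=w+v_\ell(k-1)$, so the left side says $\sigma\zeta=\zeta$. Since $k+1\equiv2\pmod q$, the equality $\sigma\zeta=\zeta^{-1}$ forces $\zeta=-1$, and then also $\sigma\zeta=\zeta$. This gives (2).

The map $R_\ell(L)\to L^\times/K^\times$, $\alpha\mapsto\alpha^q$, has kernel $\operatorname{Kum}(L)$. By (S), its image consists of classes of elements of $\mu_{\ell^\infty}(L)$. We determine which ones occur.

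Fix $\zeta\in\mu_{\ell^\infty}(L)$ and choose $\xi$ with $\xi^q=\zeta$. Then $\theta(\tau)=\tau\xi/\xi$ defines a continuous homomorphism $\theta:A_L\to\mu_q$. The following statements are equivalent:

1. The class of $\zeta$ is in the image.
2. There is $\beta\in\operatorname{Kum}(K^{\rm ab})$ with $\xi/\beta\in L$.
3. The map $\theta$ extends to a continuous homomorphism $A\to\mu_q$.
4. The map $\theta$ is trivial on $A_L\cap A^q$.
5. We have $\zeta\in\nu(L)$.

For 1⇔2, put $\beta=\xi/\alpha$. The equivalence 2⇔3 is Kummer theory, and 3⇒4 is clear.

If 4 holds, then $\theta$ defines a continuous character of the closed subgroup $A_LA^q/A^q$ of the profinite abelian group $A/A^q$. By Pontryagin duality it extends to $A/A^q$. The extension is killed by $q$, so 3 holds.

Finally, 4 says that $\sigma^q\xi=\xi$ for every $\sigma\in A$ with $(\sigma|_L)^q=1$. By (2), this is 5.

This proves the isomorphism. The statements about generators follow by lifting generators of $\nu(L)$.

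**(b)** The group $L^\times R_\ell(\overline K)/L^\times$ is an $\ell$-group. If it contains the class of $\zeta_p$ with $p\ne\ell$, or the class of $1\pm\zeta_4$ with $\ell\ne2$, then that class is trivial. The remaining hypothesis of (K) holds by assumption. Apply Lemma 6 with $E_0=K$ and $E=L$.

**(c)** Lemma 6 with $E_0=L$ and $E=K^{\rm ab}$ gives $L(\Gamma)\cap K^{\rm ab}=L'$. So $L'$ contains every root of unity in $L(\Gamma)$. As in Greither–Harrison [GH], we can then apply (K) over $L'$ to the group $L'^\times R(L(\Gamma))$. A radical in $L(\Gamma)$ is an $L'$-linear combination of elements of $\Gamma$, so by (K) it lies in $L'^\times\Gamma$. It therefore lies in $R(L')\Gamma$. The other inclusion is clear. ∎

## 4. Proof of Corollary 2

For $\zeta\in\mu_{\ell^\infty}$, we have $\zeta+\zeta^{-1}\in K$ exactly when every $\sigma\in A$ sends $\zeta$ to $\zeta^{\pm1}$. If $q>2$, the proof of (2) shows that this means $\zeta\in K$, so $u=w$. If $q=2$, it implies $\zeta\in K(\zeta_4)$, so $2\le u\le t$.

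**The index.** We have $(1+\zeta)^2=\zeta(2+\zeta+\zeta^{-1})$. Hence the image of $B$ in $\nu(\Omega)/\mu_q$ is $\mu_{\ell^{\max(t-w,u)}}/\mu_q$. Theorem 1(a) gives $[R_\ell(\Omega):B]=\ell^\delta$. In particular $\delta\ge0$, and $s\le t$ gives $\delta\le w$.

**The degree.** By Theorem 1(b), the larger field is $K(R_\ell(\Omega))$. Let $K_q=K(\operatorname{Kum}(K^{\rm ab}))$ be the fixed field of $A^q$. Put $\Omega_q=\Omega\cap K_q=K(\operatorname{Kum}(\Omega))$. For $\Omega_q\subseteq E\subseteq\Omega$, Galois theory gives $[E:\Omega_q]=[EK_q:K_q]$. Moreover,
$$K(R_\ell(\Omega))\,K_q=K_q(\zeta_{\ell^{s+w}}),\qquad K(B)\,K_q=K_q(\zeta_{\ell^t}).$$
By (2), $\mu_{\ell^\infty}(K_q)=\mu_{\ell^{u+w}}$, and $u+w\ge2$. These two fields therefore have degrees $\ell^{s-u}$ and $\ell^{\max(t-w-u,0)}$ over $K_q$. The quotient is $\ell^\delta$.

**All values occur.** For $q=2$, the field $\mathbb Q$ has $u=s=t=2$, so $\delta=0$. The Example has $\delta=1$.

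Let $q>2$ and $0\le j\le w$. Choose a prime $p\equiv1\pmod{q\ell^j}$ and surjective homomorphisms
$$\psi:1+q\mathbb Z_\ell\to\mathbb Z/\ell^j,\qquad\chi:\mathbb F_p^\times\to\mathbb Z/\ell^j.$$
Let $K\subset\mathbb Q^{\rm ab}$ be the number field fixed by
$$H=\{x\in\widehat{\mathbb Z}^\times:\ x_\ell\in1+q\mathbb Z_\ell,\ \psi(x_\ell)=\chi(x_p\bmod p)\}.$$
The projection of $H$ to $\mathbb Z_\ell^\times$ is $1+q\mathbb Z_\ell$, so $|\mu_{\ell^\infty}(K)|=q$. The subgroup fixing $\Omega$ projects onto $\ker\psi=1+q\ell^j\mathbb Z_\ell$, so $t=w+j$.

Suppose that $x\in H$ and that $x^q$ fixes $\Omega$. Then $x_p^q\equiv1\pmod p$, so $x_p$ is an $\ell^j$-th power modulo $p$. Thus $\psi(x_\ell)=0$, and $x$ fixes $\zeta_{\ell^t}$. Hence $s=t$ and $\delta=w+j-\max(j,w)=j$. ∎

## 5. Proof of Theorem 4

The fields $K$ and $\mathbb Q^{\rm ab}$ are linearly disjoint over $K_0$. So $H=\operatorname{Gal}(K\mathbb Q^{\rm ab}/K)$ is a subgroup of index $d$ in $\prod_p\mathbb Z_p^\times$. In particular, it contains all $d$-th powers. The factor $\mathbb Z_p^\times$ is the inertia group at $p$. If $S$ is the set of primes ramified in $K_0$, it follows that
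$$H=H_S\times\prod_{p\notin S}\mathbb Z_p^\times,\qquad H_S\subseteq\prod_{p\in S}\mathbb Z_p^\times.\tag{3}$$

### 5.1. Proof of (a)

Normalize the relation so that $\alpha_1=1$. Then all $\alpha_i$ lie in $\Omega$.

Let $\ell$ be a prime, and let $r\in\mathcal P$ be the element divisible by $\ell$. The group $(1+r\mathbb Z_\ell)^d=1+rd\,\mathbb Z_\ell$ lies in $H$ and fixes $\Omega$. Hence $\ell^t=|\mu_{\ell^\infty}(\Omega)|$ divides $rd$. If $\alpha\in R_\ell(\Omega)$, then $\sigma\alpha/\alpha\in\mu_{\ell^t}$ for all $\sigma\in H$, so $\alpha^{\ell^t}\in K$.

It remains to show that a prime $p$ dividing the order of some $\alpha_i$ modulo $K^\times$ satisfies $p\le dW(n-1)+1$. We may assume $p\nmid dW$. Then $p$ is odd, and Theorem 1 gives $R_p(\Omega)=\mu_pK^\times$.

Write $\alpha_i=\zeta_p^{a_i}\beta_i$, where $0\le a_i<p$ and $\beta_i\in R(\Omega)$ has order prime to $p$ modulo $K^\times$. Here $a_1=0$ and some $a_i\neq0$. By primitivity, $P=\sum_i\beta_iX^{a_i}$ has nonzero constant term.

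By (S), $\beta_i^W$ is an element of $K^\times$ times a root of unity of order prime to $p$. So any $\sigma\in(\mathbb Z_p^\times)^d$ multiplies $\beta_i$ by an element of $\mu_W\subseteq K$, and $\sigma^W$ fixes $\beta_i$. Thus $P(\zeta_p^y)=0$ for all $y\in(\mathbb F_p^\times)^{dW}$. Lemma 7, for any extension of the $p$-adic valuation to $\Omega$, gives $n\ge1+(p-1)/(dW)$. ∎

### 5.2. Proof of (c)

Always $\gamma(r)\ge3$. If $4$ is good, the radicals $1,\zeta_4,1+\zeta_4$ show that $\gamma(4)=3$.

Let $p$ be a good odd prime. Write $\zeta=\zeta_p$, and let $\sigma_y$ be the automorphism $\zeta\mapsto\zeta^y$ of $K(\zeta)/K$. By (3), the Galois group is $\mathbb F_p^\times$, and the roots of unity in $K(\zeta)$ form the group $\mu_W\times\mu_p$.

Let $\mathcal X=\operatorname{Hom}(\mathbb F_p^\times,\mu_W)$, a cyclic group of even order $e$. Put $g_1=1$. For $\chi\ne1$, let $g_\chi=\sum_{x\ne0}\chi(x)\zeta^x$ be the Gauss sum. Then $g_\chi\ne0$ and $\sigma_yg_\chi=\chi(y)^{-1}g_\chi$.

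Theorem 1 gives $R_p(K(\zeta))=\mu_pK^\times$, and $R_\ell(K(\zeta))=\operatorname{Kum}(K(\zeta))$ for $\ell\ne p$. Hence the elements
$$g_\chi\zeta^a\qquad(\chi\in\mathcal X,\ 0\le a<p)\tag{4}$$
form a system of representatives for $R(K(\zeta))/K^\times$.

**Upper bound.** Let $D=(\mathbb F_p^\times)^e$, which has order $f$. Orthogonality of characters gives
$$\sum_{\chi\ne1}g_\chi=1+e\sum_{x\in D}\zeta^x .$$
This relation has $f+e$ terms, so $\gamma(p)\le f+e$.

**Lower bound.** Take a relation
$$\sum_{\chi,a}c_{\chi,a}\,g_\chi\zeta^a=0\tag{5}$$
with exactly $\gamma(p)$ nonzero coefficients. The elements (4) lie in $K_0(\zeta)$, so by linear disjointness we may take the coefficients in $K_0$. Let $v$ be a valuation of $K_0(\zeta)$ above $p$. Since $p$ is unramified in $K_0$, the extension $K_0(\zeta)/K_0$ is totally ramified at $v$.

We claim that the values $v(g_\chi)$ are distinct modulo $v(K_0^\times)$. Suppose that $\eta=c\,g_\chi/g_{\chi'}$ is a unit at $v$, with $c\in K_0^\times$. Every $\sigma_y$ is in the inertia group, so $\sigma_y\eta/\eta=\chi'(y)/\chi(y)$ reduces to $1$. It is a root of unity of order prime to $p$, so it equals $1$. Thus $\chi=\chi'$, proving the claim.

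Put $C_a=\sum_\chi c_{\chi,a}g_\chi$ and $P=\sum_aC_aX^a$. By the claim, $v(C_a)$ is the least valuation of its summands. In particular $P\ne0$. For $y\in D$, the automorphism $\sigma_y$ fixes every $C_a$, so $P(\zeta^y)=0$. By Lemma 7, at least $f+1$ of the nonzero elements $c_{\chi,a}g_\chi$ have the same valuation. By the claim, they have the same $\chi$.

Divide (5) by this $g_\chi$, using $g_{\chi'}/g_\chi\in K_0^\times g_{\chi'/\chi}$. We may then assume that the number $n_0$ of nonzero coefficients $c_{1,a}$ is at least $f+1$. Put $n_1=\gamma(p)-n_0$.

If $n_1=0$, then (5) is a multiple of $\sum_a\zeta^a=0$. In that case $\gamma(p)=ef+1\ge f+e$, and all assertions hold. So assume $n_1\ge1$. Then $\gamma(p)\ge f+2$, which also settles the case $e=2$.

**Large $p$.** Suppose that $p>e^{e+2}$ and, for a contradiction, that $\gamma(p)<f+e$. Then $1\le n_1\le e-2$. Embed $K_0$ in $\mathbb C$. Let $\psi$ generate $\mathcal X$, and set $\psi(0)=0$.

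Let $T$ be the set of $b\in\mathbb F_p$ such that $c_{\chi,b}\ne0$ for some $\chi\ne1$. Put $k=|T|$, so that $1\le k\le n_1$. For $b\in T$, put
$$\phi_b(z)=\sum_{j=1}^{e-1}c_{\psi^j,b}\,z^j .$$
As a function on $\mu_e$, this is nonzero with mean zero, hence nonconstant.

For $\chi\ne1$ we have $g_\chi\zeta^b=\sum_x\chi(x-b)\zeta^x$. The only $K_0$-relations among the $\zeta^x$ have all coefficients equal. So (5) says that
$$c_{1,x}+\sum_{b\in T}\phi_b(\psi(x-b))=\lambda\qquad\text{for all }x\in\mathbb F_p,$$
for some constant $\lambda$. Thus $n_0$ is the number of $x$ with $\sum_b\phi_b(\psi(x-b))\ne\lambda$.

*Case $k=1$.* A function on $\mu_e$ supported at exactly one point has all $e$ Fourier coefficients nonzero. Since $n_1\le e-2$, the function $\phi_b-\lambda$ is nonzero at two or more points of $\mu_e$. Hence $n_0\ge2f\ge f+e$, a contradiction.

*Case $k\ge2$.* Let $Z=\{z\in\mu_e^T:\sum_b\phi_b(z_b)\ne\lambda\}$. The squares of the fibre sizes of a nonconstant function on $e$ points sum to at most $(e-1)^2+1$. Fix all coordinates of $z$ except two. By Cauchy–Schwarz, at most $(e-1)^2+1$ choices of these two coordinates give the sum $\lambda$. So $Z$ has density at least $(2e-2)/e^2$.

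Expand the indicator function of $Z$ in the characters $\prod_bz_b^{j_b}$, with $1\le j_b\le e$. The coefficient of the trivial character is the density of $Z$. By Parseval and Cauchy–Schwarz, the absolute values of all the coefficients sum to at most $e^{k/2}$.

Substitute $z_b=\psi(x-b)$ and sum over $x\notin T$. Applying (W) to $\prod_b(X-b)^{j_b}$ for each nontrivial character gives
$$n_0\ge\frac{2e-2}{e^2}(p-k)-(k-1)e^{k/2}\sqrt p .$$
Since $k\le e-2$ and $p>e^{e+2}$, we have $e^{k/2}\sqrt p\le p/e^2$ and $(2e-2)k/e^2<2$. Therefore
$$\gamma(p)\ge n_0+2>\frac{(2e-2)-(e-3)}{e^2}\,p=\frac pe+\frac p{e^2}>f+e,$$
a contradiction. ∎

### 5.3. Proof of (b)

Let $m$ be a product of distinct good elements. By (3),
$$E:=F(\zeta_m)=F\otimes_K\bigotimes_{r\mid m}K(\zeta_r).\tag{6}$$

**Lemma 8.** *Every radical in $E$ is a product of radicals from the tensor factors in (6).*

*Proof.* Call the factors $E_0,\dots,E_k$, and write $\operatorname{Gal}(E/K)=G_0\times\dots\times G_k$ accordingly. It suffices to treat $\alpha\in R_\ell(E)$.

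The subgroup of $H$ fixing $E$ is a product along the decomposition (3). Only one factor in (3) acts on $\mu_{\ell^\infty}$. So $\mu_{\ell^\infty}(E)$ lies in a single factor $E_j$: in $K(\zeta_r)$ if $\ell\mid r\mid m$, and in $F$ if $\ell\nmid m$.

Put $c(\sigma)=\sigma\alpha/\alpha\in\mu_{\ell^\infty}(E)$ and $G'=\prod_{i\ne j}G_i$. For $\tau\in G'$ and any $\sigma$,
$$c(\sigma)\,\sigma(c(\tau))=c(\sigma\tau)=c(\tau\sigma)=c(\tau)\,c(\sigma).$$
Hence $c(\tau)\in K$, and $c$ restricts to a homomorphism $G'\to\mu_W$. For $i\ne j$, Kummer theory gives $\beta_i\in R(E_i)$ with $\tau\beta_i/\beta_i=c(\tau)$ for all $\tau\in G_i$. Then $\alpha/\prod_{i\ne j}\beta_i$ is fixed by $G'$, so it lies in $R(E_j)$. ∎

**Lower bound.** The case $m=1$ is trivial. Take a primitive relation of length $n$ and level $m>1$, normalized by $\alpha_1=1$. By Lemma 8, each $\alpha_i$ is a product tensor in (6), with a factor $\alpha_{i,r}\in R(K(\zeta_r))$ for each $r\mid m$.

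The family $(\alpha_i)_i$ does not split, since otherwise both parts would sum to zero. A splitting of $(\alpha_{i,r})_i$ would give a splitting of $(\alpha_i)_i$, so these families do not split either.

Fix $r\mid m$. The $\alpha_{i,r}$ are not all proportional, since otherwise all ratios would lie in $F(\zeta_{m/r})$. Representatives of their proportionality classes are therefore linearly dependent, because the family does not split. A minimal dependent subset has at least $\gamma(r)$ elements. Hence
$$d_r:=\dim_K\operatorname{span}(\alpha_{i,r})_i\ge\gamma(r)-1 .$$
Now (LP) gives
$$n-1\ge\dim_K\operatorname{span}(\alpha_i)_i\ge1+\sum_{r\mid m}(d_r-1)\ge1+\sum_{r\mid m}(\gamma(r)-2).$$

**Sharpness.** We construct inductively a primitive relation of the asserted length with terms in $K(\zeta_m)$. We also require that, for each $r\mid m$, the extension of $K$ generated by its ratios contains an element of $K(\zeta_r)\setminus K$. By the linear disjointness in (6), its level is then $m$. For $m=1$, take $1+(-1)=0$.

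Suppose that $\alpha_1+\dots+\alpha_n=0$ has been constructed for $m$, and let $r\nmid m$ be good. Rescaling a dependent set of size $\gamma(r)$ gives
$$1=\beta_1+\dots+\beta_{\gamma(r)-1},\qquad\beta_j\in R(K(\zeta_r)),$$
where the $\beta_j$ are linearly independent over $K$, and hence over $K(\zeta_m)$. Replace $\alpha_n$ by the terms $\alpha_n\beta_j$. The length increases by $\gamma(r)-2$. The field generated by the new ratios contains the old ratios, and it contains $\beta_1/\beta_2\in K(\zeta_r)\setminus K$.

A subsum of the new relation has the form
$$\Sigma+\alpha_n\sum_{j\in J}\beta_j=\sum_{j\notin J}\Sigma\,\beta_j+\sum_{j\in J}(\Sigma+\alpha_n)\beta_j,$$
where $\Sigma$ is a subsum of $\alpha_1+\dots+\alpha_{n-1}$. Suppose it vanishes. By independence, either $J$ is empty and $\Sigma=0$, or $J$ is the full index set and $\Sigma+\alpha_n=0$. Since the old relation is primitive, the subsum is empty or is the whole sum. So the new relation is primitive. This proves Theorem 4, and with it Theorem 3. ∎

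## 6. Proof of Corollary 5

Let $M$ be the product of $4$ and the odd primes up to $2n$. It has $O(n)$ bits. By Theorem 3, the ratios in a primitive relation of length at most $n$ lie in $\mathbb Q(\zeta_M)$. So the space of relations is the direct sum of the spaces of relations within the classes of the $\alpha_j$ modulo $\mathbb Q(\zeta_M)^\times$.

Put $h_2=1+\mathrm i$, and for odd $p$ let $h_p=\sqrt{(-1)^{(p-1)/2}p}$ be the quadratic Gauss sum. In all cases $|h_p|^2=p$. Theorem 1 gives $R(\mathbb Q(\mathrm i))=\langle h_2\rangle\mathbb Q^\times$. By Lemma 8 and (4), the radicals in $\mathbb Q(\zeta_M)$ are exactly the numbers
$$c\,\xi\prod_{p\mid M}h_p^{\varepsilon_p},\qquad c\in\mathbb Q_{>0},\quad\xi\in\mu_M,\quad\varepsilon_p\in\{0,1\}.\tag{7}$$

**Finding the classes.** Let $\beta=\alpha_j/\alpha_k$. Factor refinement [BDS] computes, in polynomial time, pairwise coprime integers $b>1$ and expresses $a_j$ and $a_k$ as products of their powers. After extracting roots, we may assume that no $b$ is a perfect power. Then $|\beta|^2=\prod_b b^{y_b}$ with known $y_b\in\mathbb Q$. This number is rational exactly when all $y_b$ are integers. In that case it has polynomial size and we compute it. Otherwise $\beta$ is not of the form (7).

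If $|\beta|^2$ is rational, put $\varepsilon_p=v_p(|\beta|^2)\bmod2$ for $p\mid M$. Then $\beta$ has the form (7) exactly when both of the following hold:

- the number $|\beta|^2/\prod p^{\varepsilon_p}$ is a rational square;
- the argument of $\beta/\prod h_p^{\varepsilon_p}$ lies in $(2\pi/M)\mathbb Z$.

This argument is a known rational multiple of $2\pi$, so both tests take polynomial time. When they succeed, the Chinese remainder theorem gives an explicit factorization $\beta=\prod_{r\mid M}\beta_r$ with $\beta_r\in\mathbb Q(\zeta_r)$.

**Finding the relations.** Divide the members of a class by one of them, and factor the quotients as above. The form $\operatorname{Tr}(x\bar y)$ on $\mathbb Q(\zeta_M)$ is positive definite. Hence the relations within the class are the kernel of the Gram matrix of the quotients. Its entries are
$$\operatorname{Tr}_{\mathbb Q(\zeta_M)/\mathbb Q}\big(\beta\overline{\beta'}\big)=\prod_{r\mid M}\operatorname{Tr}_{\mathbb Q(\zeta_r)/\mathbb Q}\big(\beta_r\overline{\beta'_r}\big).$$
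Each factor is computed in a field of degree at most $2n$. So the matrix and its kernel are computed in polynomial time. ∎
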